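\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\EL}{E_\Lambda}
\newcommand{\PL}{P_\Lambda}
\newcommand{\RF}{\mathcal R_{FB}}
\newcommand{\RO}{\mathcal R_{Opt}}
\newcommand{\one}{\mathbf 1}

\title{\textbf{Exact Asymptotics of the Bayes Risk of Fully Bayesian Shrinkage Rules in Multiple Hypothesis Testing Under Sparsity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test the means of $m$ independent normal observations, generated by a two-groups model with a proportion $p\to0$ of signals, by thresholding the posterior shrinkage weights of a one-group prior. \citet{GTGC} bounded the Bayes risk of this rule by a multiple of the Oracle risk when the error variance is known and the global parameter is tuned or plugged in. They left open the full Bayes rule, which uses a half-Cauchy prior for the global parameter and Jeffreys' prior for the error variance. We solve this problem for every local prior whose tail is regularly varying, with any index $a>0$. If $mp\log m\to\infty$, the ratio of the risk to the Oracle risk converges to an explicit limit. The limit equals one if and only if $a\le4$; for known variance the boundary is $a=2$. Below the boundary, the condition $mp\log m\to\infty$ is also necessary for optimality, and we obtain the second-order term of the risk at every level of sparsity. The horseshoe, Strawderman--Berger and standard double Pareto priors are therefore asymptotically Bayes optimal in their default form, with no tuning and no truncation of the hyperprior.
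\end{abstract}

\section{Introduction}

Many large-scale testing problems ask for a few signals to be picked out of a long list of noisy measurements. The basic model has independent observations $X_i\sim N(\mu_i,\sigma^2)$, $i=1,\dots,m$. Independent Bernoulli$(p)$ labels $\nu_i$ mark the signals: $\mu_i=0$ if $\nu_i=0$, and $\mu_i\sim N(0,\psi^2)$ if $\nu_i=1$. Thus
\begin{equation}\label{two}
X_i\stackrel{iid}{\sim}(1-p)N(0,\sigma^2)+pN(0,\sigma^2+\psi^2),
\end{equation}
and the hypotheses are $H_{0i}:\nu_i=0$ against $H_{1i}:\nu_i=1$. When the loss is the number of wrong decisions, the best rule is the Bayes Oracle, which needs $p$, $\psi$ and $\sigma$. Following \citet{BCFG}, a procedure is called asymptotically Bayes optimal under sparsity (ABOS) if the ratio of its risk to the Oracle risk tends to one.

One-group shrinkage priors replace the discrete mixture for $\mu_i$ by a continuous scale mixture of normals, with a global scale $\tau$ and heavy-tailed local scales. \citet{CPS} proposed rejecting $H_{0i}$ when the horseshoe posterior mean retains more than half of $X_i$. For $\tau$ of the order of $p$, \citet{DG} showed that the risk of this rule is within a constant factor of the Oracle risk. \citet{GTGC} extended this to local priors with tail index $a\in[\frac12,1)$, and to the plug-in estimate of $\tau$ of \citet{PKV}. \citet{GC} then obtained the exact Oracle constant for $a=\frac12$. Results for other one-group priors are in \citet{BDPW} and \citet{Sal}.

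These theorems do not cover the default implementation, in which $\tau$ has a half-Cauchy prior and $\sigma$ is unknown. \citet[Section 6]{GTGC} saw near-Oracle behaviour of that rule in simulations and posed its optimality as an open problem. They also asked which priors have the property. The closest answer we know is that of \citet{PC}, who take $\sigma$ known and confine the prior of $\tau$ to a small interval chosen according to $m$.

We treat the default rule itself and find the limit of its risk for every tail index. The posterior of $\tau$ turns out to compensate for the tail index, but only up to a critical value, which is $2$ when $\sigma$ is known and $4$ when it is not. We give a necessary and sufficient condition for the ABOS property with no restriction on the sparsity. Below the critical index we also determine the excess over the Oracle risk, with its constant.

Section 2 describes the priors and the rule. Section 3 gives the asymptotic framework and the main results, and compares them with earlier work. Section 4 states the inequalities and the error probabilities on which they rest. Section 5 is a short discussion. All proofs are in the Appendix.

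\subsection{Notations and Definition}

We write $\phi_v$ for the $N(0,v)$ density, $\phi=\phi_1$, $\Phi$ for the standard normal distribution function and $Z$ for a standard normal variable. The relation $f\lesssim g$ means $f=O(g)$, $f\asymp g$ means that both $f\lesssim g$ and $g\lesssim f$, and $f\sim g$ means $f/g\to1$. Limits are taken as $m\to\infty$, and inequalities are asserted for large $m$. The letters $c,c',C_1$ denote positive constants which may change from line to line. For a density $g$ we put $H^2(g)=\int(\sqrt g-\sqrt\phi)^2$.

A positive function $S$ is \emph{regularly varying with index $-a$} if $S(tu)/S(u)\to t^{-a}$ as $u\to\infty$, for every $t>0$. It is slowly varying if this holds with $a=0$.

\section{The one-group priors and the full Bayes testing procedure}

The working model is the global-local hierarchy of \citet{PS}:
\begin{equation}\label{one}
X_i\mid\mu_i,\sigma\sim N(\mu_i,\sigma^2),\qquad
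\mu_i\mid\lambda_i,\tau,\sigma\sim N(0,\lambda_i^2\tau^2\sigma^2),
\end{equation}
independently over $i$. The $\lambda_i^2$ are independent copies of a variable $\Lambda$, and are independent of $(\tau,\sigma)$.

\begin{assumption}\label{prior}
The tail $S(u)=\Pr(\Lambda>u)$ is regularly varying with index $-a$, for some $a>0$. The prior of $\tau$ is proper, and its density is asymptotic to a positive multiple of $\tau^{b-1}$ as $\tau\downarrow0$, for some $b>0$. Neither prior depends on $m$.
\end{assumption}

The half-Cauchy prior has $b=1$. For the error variance we consider two cases, and attach a critical index $a_*$ to each.
\begin{itemize}
\item[] \textbf{Case I.} $\sigma$ is known. Put $a_*=2$.
\item[] \textbf{Case II.} $\sigma$ has the prior $d\sigma/\sigma$, independently of $\tau$. Put $a_*=4$.
\end{itemize}
With $\kappa_i=1/(1+\lambda_i^2\tau^2)$, the full Bayes rule is
\begin{equation}\label{rule}
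\text{reject }H_{0i}\text{ if }\ 1-E(\kappa_i\mid X_1,\dots,X_m)>\tfrac12,\qquad i=1,\dots,m.
\end{equation}
In Case II the rule is invariant under rescaling of the data. In both cases we may therefore take the true $\sigma$ in \eqref{two} to be $1$.

\subsection{Some well known examples}

The class of \citet{GTGC} consists of the densities proportional to $u^{-a-1}L(u)$ for $\Lambda$, with $L$ slowly varying. By Karamata's theorem all of them satisfy Assumption \ref{prior}, whether or not $L$ is bounded. The three parameter beta normal mixtures \citep{ADC}, where the density is proportional to $u^{a_0-1}(1+u)^{-a_0-a}$, have index $a$. The generalized double Pareto prior with shape $\alpha$ \citep{ADL} has $a=\alpha/2$. The horseshoe, horseshoe+, Strawderman--Berger and standard double Pareto priors all have $a=\frac12$.

\section{Asymptotic framework and the main results}

\subsection{The Bayes Oracle and the Asymptotic Framework}

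By symmetry, the individual tests in \eqref{rule} share a type I error probability $t_1$ and a type II error probability $t_2$. The Bayes risk under \eqref{two} is
\[
\RF=m\{(1-p)t_1+pt_2\}.
\]
The Oracle rejects when $|X_i|>T_{BO}$, where $(1-p)\phi(T_{BO})=p\phi_{1+\psi^2}(T_{BO})$. We denote its error probabilities by $t_1^{BO},t_2^{BO}$ and its risk by $\RO$. The framework is that of \citet{BCFG} and \citet{GTGC}.

\begin{assumption}\label{asym}
As $m\to\infty$, $p\to0$, $\psi^2\to\infty$, and $\psi^{-2}\log\{\psi^2(1-p)^2/p^2\}\to C\in(0,\infty)$.
\end{assumption}

Equivalently, $p\to0$ and $\psi^2\sim(2/C)\log(1/p)$. Put $\beta=2\{1-\Phi(\sqrt C)\}$. Solving for $T_{BO}$ gives
\begin{equation}\label{oracle}
T_{BO}^2=2\log\tfrac1p+\log\log\tfrac1p+O(1),\qquad
\phi(T_{BO})\sim\frac{p\sqrt C\phi(\sqrt C)}{\sqrt{2\log(1/p)}},\qquad
\RO\sim mp(1-\beta).
\end{equation}

\subsection{Main Theoretical Results}

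Assumptions \ref{prior} and \ref{asym} are in force from now on, and every statement applies to both Case I and Case II. Define
\begin{equation}\label{defs}
q=p+\frac1m,\qquad \ell=\log\frac1q,\qquad \gamma=\max\Big\{1,\frac a{a_*}\Big\},\qquad
w=\min\big\{q,\,S(\ell q^{-1/a_*})\big\}.
\end{equation}
Then $w=q^{\gamma+o(1)}$, and $w=q$ for large $m$ if $a<a_*$.

\begin{thm}\label{main1}
Let $a>0$ be arbitrary.
\begin{enumerate}[(i)]
\item If $mp\log m\to\infty$, then
\[
\frac{\RF}{\RO}\longrightarrow\frac{2\Phi(\sqrt{\gamma C})-1}{2\Phi(\sqrt C)-1}.
\]
In this range the rule \eqref{rule} is therefore ABOS if and only if $a\le a_*$.
\item For an arbitrary sequence $p\to0$, the rule is ABOS if and only if $w=o(p\ell)$ and $\log(1/p)\sim\gamma\ell$. If $a<a_*$, this is equivalent to $mp\log m\to\infty$.
\end{enumerate}
\end{thm}

Part (i) includes $p\propto m^{-\epsilon}$ for every $0<\epsilon\le1$, as well as sequences $p$ that tend to zero arbitrarily slowly. In this range, for instance, the generalized double Pareto rule with unknown variance is ABOS exactly when its shape parameter is at most $8$.

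The next theorem measures the distance from the Oracle. Let $N$ be a Poisson variable with mean $\beta mp$, and put
\begin{equation}\label{U}
U=aN+\frac b2,\qquad U_0=mp\sqrt C\phi(\sqrt C).
\end{equation}

\begin{thm}\label{main2}
Let $a<a_*$. For every sequence $p\to0$,
\[
\RF-\RO=\frac1\ell\Big\{E\Big[U-U_0-U_0\log\frac U{U_0}\Big]+o(1+mp)\Big\}.
\]
The expected number of false rejections is asymptotic to $(a\beta mp+b/2)/\ell$.
\end{thm}

\begin{cor}\label{cor}
Let $a<a_*$ and $\rho=a\beta/\{\sqrt C\phi(\sqrt C)\}$.
\begin{enumerate}[(i)]
\item If $mp\to\infty$, then
\[
\frac\RF\RO=1+\frac{\sqrt C\phi(\sqrt C)\,(\rho-1-\log\rho)+o(1)}{(1-\beta)\log(1/p)}.
\]
\item If $mp\log m\to c_0\in[0,\infty)$, then $\RF/\RO\to1+b/\{2c_0(1-\beta)\}$, which is read as $\infty$ when $c_0=0$.
\end{enumerate}
\end{cor}

When $mp\to\infty$, the relative excess risk is thus of exact order $1/\log(1/p)$ unless $\rho=1$. At the other extreme, when $mp\to0$, the half-Cauchy prior produces about $1/(2\log m)$ false rejections on average, whatever the local prior with $a<a_*$. This accounts for the boundary $mp\log m\to\infty$.

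\begin{remark}
The values of $a_*$ have a simple interpretation. The signals push $\tau$ upwards, and the null observations resist through two effects, each of which they tolerate up to order $q$. The first is the marginal probability of the far tail, which is roughly $\tau^{2a}$. The second is the distortion of the centre of the marginal density. When $\Lambda$ has enough moments, the variance changes by order $\tau^2$, which costs $\tau^4$ in squared Hellinger distance. If $\sigma$ is free it absorbs this change, and what remains is a fourth cumulant of order $\tau^4$, which costs $\tau^8$. For $a>a_*$ the second effect stops $\tau$ before the tail has grown enough to accommodate the signals.
\end{remark}

\subsection{A comparison with earlier work}

For $\tau$ of the order of $p$ and $\frac12\le a<1$, Theorem 3.1 of \citet{GTGC} places the risk, divided by $mp$, asymptotically between $2\Phi(\sqrt{2aC})-1$ and $2\Phi(\sqrt{4aC})-1$. There is a growth condition on $L$ when $a=\frac12$. That tuning is therefore suboptimal whenever $a>\frac12$, and the exact result of \citet{GC} concerns $a=\frac12$ with bounded $L$. By Theorem \ref{main1}, the full Bayes rule attains $2\Phi(\sqrt C)-1$ for all $0<a\le4$ and all $L$, without knowledge of $p$ or $\sigma$.

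For their restricted hyperpriors, \citet{PC} obtain the Oracle risk up to a constant, and exactly for $a=\frac12$ under pronounced sparsity. \citet{PGC} prove sharp minimaxity for $a=\frac12$ under a similar restriction. The argument of \citet{PC} rests on the support of the hyperprior and on monotonicity in $\tau$. For a fixed hyperprior one has instead to locate the posterior of $\tau$, on both sides.

The behaviour of $\tau$ has been studied for other purposes, mainly for the horseshoe with known variance. \citet{PSV} and \citet{ZR} treat hierarchical versions in estimation and prediction. \citet{BCV} prove sharp concentration of the marginal maximum likelihood estimator of $\tau$, and use it to control the false discovery rate of different tests. \citet{Han} gives higher-order expansions of the squared error risk, and of the shrinkage threshold, for an oracle choice of $\tau$. \citet{BG} consider estimation with unknown variance. We have not found the critical indices, or the expansion in Theorem \ref{main2}, in this literature.

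Some of our tools are borrowed. Lemma \ref{kernel} is a uniform version of the approximation by a normal density plus an inverse-power tail in \citet{MP}; the resulting balance between nulls and signals parallels that in \citet{JS}. Lemma \ref{basic} uses the martingale argument for square roots of integrated likelihoods of \citet{Wal}. The comparison of prior masses of shells follows \citet{GGV}.

\section{Key inequalities and the probabilities of type I and type II errors}

Write $\theta=(\tau,\sigma)$, and let $\Pi_0$ be its prior; in Case I, $\sigma=1$ throughout. Put $s=\tau^2\Lambda$ and $V=\sigma^2(1+s)$, and let $\EL,\PL$ refer to $\Lambda$ for fixed $\theta$. Define
\[
g_\theta(x)=\EL\phi_V(x),\qquad \Delta_\theta(x)=\EL\Big[\frac{s-1}{s+1}\,\phi_V(x)\Big].
\]
Since $\phi_v(x)\le1/(2|x|)$ and $\int_0^\infty\phi_{\sigma^2v}(x)\,d\sigma/\sigma=1/(2|x|)$, we have
\begin{equation}\label{crude}
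|\Delta_\theta(x)|\le g_\theta(x)\le\frac1{|x|},\qquad \int g_\theta(x)\,\Pi_0(d\theta)\le\frac1{|x|}.
\end{equation}
In particular the posterior is almost surely proper. Let $n=m-1$, and let $\Pi$ be the posterior of $\theta$ given $X_1,\dots,X_n$ only. Because $1-2\kappa=(s-1)/(s+1)$, Bayes' formula shows that
\begin{equation}\label{loo}
H_{0m}\text{ is rejected}\iff\Delta(X_m)>0,\qquad\text{where }\ \Delta(x)=\int\Delta_\theta(x)\,\Pi(d\theta).
\end{equation}
The function $\Delta$ is independent of $(\nu_m,X_m)$. From here on $E$ and $\Pr$ refer to the true model \eqref{two}. We use $E_0,P_0$ and $E_1,P_1$ for a single null observation and a single signal.

\subsection{Concentration and Moment Inequalities}

Put $k_a=\Gamma(a+\frac12)/\sqrt\pi$, $K=4\gamma+8$, $z_0=\min\{1,a/10\}$, and
\[
D(\tau)=k_aS(\ell/\tau^2),\qquad
h_\tau(x)=a2^ak_a\frac{S(x^2/\tau^2)}{|x|}\one\{x^2\ge z_0\ell\},\qquad
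\Theta_0=\{\theta:\tau^2+|\sigma^2-1|\le q^{1/10}\}.
\]
The quantity $D(\tau)$ is asymptotically the mass of $h_\tau$ on $\{x^2>2\ell\}$. Let $\tau_m$ be the largest $\tau\le q^{1/(2a_*)}$ with $D(\tau)\le q$, and write $y=\tau/\tau_m$. By regular variation,
\begin{equation}\label{taum}
\tau_m=q^{1/(2\min\{a,a_*\})+o(1)},\qquad D(\tau_m)\asymp w,\qquad
\text{either }\tau_m^{2a_*}=q\text{ or }D(\tau_m)\sim q.
\end{equation}
If $a<a_*$, then $D(\tau_m)\sim q$ and $\tau_m^{2a_*}=o(q)$.

\begin{lem}\label{kernel}
Uniformly in $\theta\in\Theta_0$ and $x\in\mathbb R$,
\begin{align*}
g_\theta(x)&=\phantom{-}(1+o(1))\phi(x)+(1+o(1))h_\tau(x)+O(e^{-x^2/3})\one\{x^2>K\ell\},\\
\Delta_\theta(x)&=-(1+o(1))\phi(x)+(1+o(1))h_\tau(x)+O(e^{-x^2/3})\one\{x^2>K\ell\}.
\end{align*}
More precisely, $\EL[\phi_V(x);s\le\ell^{-2}]\sim\phi(x)$ for $x^2\le K\ell$, and $\EL[\phi_V(x);s>\ell^{-2}]\sim h_\tau(x)$ for $x^2\ge z_0\ell$.
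\end{lem}

To separate $g_\theta$ from $\phi$ we use $D$ together with the moments
\[
M_j(\theta)=\EL(e^{-1/2}-e^{-V/2})^j\quad(j=1,2),\qquad\text{and we put}\quad J(\theta)=D(\tau)+M_1(\theta)^2+M_2(\theta)^2.
\]

\begin{lem}\label{sep}
Let $Q$ be a probability measure and $\bar g=\int g_\theta\,dQ$.
\begin{enumerate}[(i)]
\item $H(\bar g)\gtrsim|\int M_1\,dQ|+\int M_2\,dQ$. If $Q(\Theta_0)=1$, then also $H(\bar g)\ge c(\int D\,dQ)^{1/2}-\sqrt q$.
\item $M_2(\theta)\gtrsim\min\{1,\tau^2+|\sigma^2-1|\}^2$ for all $\theta$, and $J(\theta)\gtrsim D(\tau)+\tau^{2a_*}$ on $\Theta_0$.
\end{enumerate}
\end{lem}

For a fixed compact interval $I\subset(0,\infty)$ of positive length and a fixed $r>0$, let $B(I,r)=\{\theta:y\in I\}$ in Case I, and $B(I,r)=\{\theta:y\in I,\ |M_1(\theta)|\le r\sqrt q\}$ in Case II. Put
\[
d(\theta)=2\Big(\int\phi^{3/2}g_\theta^{-1/2}-1\Big)\ge0.
\]

\begin{lem}\label{approx}
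The set $B(I,r)$ is contained in $\Theta_0$. Its prior mass is of exact order $\tau_m^b$ in Case I and $\tau_m^b\sqrt q$ in Case II. Uniformly on this set, $d(\theta)=O(q)$. If $a<a_*$, then $d(\theta)\le q\{y^{2a}+C_1r^2+o(1)\}$ there, with an absolute constant $C_1$.
\end{lem}

The next lemma treats nulls and signals separately. This avoids the logarithmic loss that a Kullback--Leibler bound for the whole sample would incur when $a>a_*$. For a set $B$, let $H^2(B)$ be the infimum of $H^2(\bar g)$ over all mixtures $\bar g$ of $\{g_\theta:\theta\in B\}$, and let $d(B)=\sup_Bd$. Let $n_0$ be the number of nulls among the first $n$ observations.

\begin{lem}\label{basic}
Let $B,B_0$ have finite positive prior mass, and let $W(x)\ge\sup_Bg_\theta(x)/\inf_{B_0}g_\theta(x)$. Then
\[
\Pi(B)\le\frac{\Pi_0(B)}{\Pi_0(B_0)}\;Y\prod_{j\le n:\,\nu_j=1}W(X_j),
\]
where $Y\ge0$ has the following property. Given the labels and the signal observations, the expectation of $Y^\alpha$ is at most $\exp[\alpha n_0\{d(B_0)-H^2(B)\}]$, for every $0<\alpha\le\frac14$. If $d(B_0)=O(q)$, it follows that
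\begin{equation}\label{avg}
E\Big[\Big(Y\prod_{j\le n:\,\nu_j=1}W(X_j)\Big)^\alpha\Big]\le\exp\big[n\{-\tfrac\alpha2H^2(B)+C_1q+pE_1W^\alpha\}\big].
\end{equation}
\end{lem}

These lemmas locate the posterior. The statistic that determines the rejection threshold is
\[
\bar D=\int_{\Theta_0}D(\tau)\,\Pi(d\theta).
\]

\begin{thm}\label{contr}
There is a constant $c>0$ such that, uniformly in $R\ge1$ and $q^{1/a}\le t\le1$,
\[
\text{(i)}\ E\Pi(\Theta_0^c)\lesssim e^{-q^{-1/2}},\qquad
\text{(ii)}\ E\Pi(\Theta_0\cap\{J>Rq\})\lesssim e^{-cR},\qquad
\text{(iii)}\ E\Pi(\Theta_0\cap\{y\le t\})\lesssim t^c.
\]
Moreover,
\begin{equation}\label{Dbar}
E\bar D^2\le E\int_{\Theta_0}D^2\,d\Pi\lesssim w^2,\qquad \Pr(\bar D\le tw)\lesssim t^c\quad(q\le t\le1).
\end{equation}
\end{thm}

\begin{thm}\label{limit}
Let $a<a_*$ and $N_m=\#\{j\le n:\nu_j=1,\ X_j^2>2\ell\}$. Then
\[
m\bar D=\Big(N_m+\frac b{2a}\Big)(1+o_P(1)).
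\]
\end{thm}

\subsection{Asymptotics of the probabilities of type I and type II errors}

\begin{thm}\label{err1}
For every $a>0$, $t_1\asymp w/\ell$. If $\log(1/p)=O(\ell)$, then with $T_m^2=2\log(\sqrt\ell/w)$,
\[
t_2=2\Phi\big(T_m/\sqrt{1+\psi^2}\big)-1+O(1/\ell).
\]
\end{thm}

\begin{thm}\label{err2}
Let $a<a_*$, and let $U,U_0$ be as in \eqref{U}. Then $mt_1\sim EU/\ell$. If $\liminf mp>0$, then
\[
t_2-t_2^{BO}=-\frac{\sqrt C\phi(\sqrt C)}\ell\Big\{E\log\frac U{U_0}+o(1)\Big\}.
\]
\end{thm}

\section{Discussion}

Within the regularly varying class, Theorem \ref{main1} decides for every prior and every level of sparsity whether the full Bayes rule is ABOS. The special role of $a=\frac12$ in the earlier theory comes from setting $\tau$ proportional to $p$. For $a<a_*$ and $mp\to\infty$, the posterior instead makes the tail mass $D(\tau)$ match $\beta p$, the proportion of detectable signals. The index $a$ then enters the risk only at second order, where the best choice is $a=\sqrt C\phi(\sqrt C)/\beta$ provided this value is below $a_*$.

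Two questions are not answered here. For $a\ge a_*$ we have the order of $t_1$, and $t_2$ up to $O(1/\ell)$, but not the second-order constant. We also make no claim about local priors whose tails are not regularly varying with a finite positive index $a$.

\appendix
\section{Appendix}

\subsection{Some Properties of Regularly Varying Functions}

We use the uniform convergence theorem, Potter's bounds and Karamata's theorem \citep[Sections 1.3 and 1.5]{BGT}. For the positive monotone function $S$ they give the following.
\begin{itemize}
\item[(R1)] $S(tu)/S(u)\to t^{-a}$ as $u\to\infty$, locally uniformly in $t\in(0,\infty)$.
\item[(R2)] Uniformly in $t\ge1$: $S(u)\lesssim t^{a+1}S(tu)$ for $u>0$, and $S(tu)\lesssim t^{-a/2}S(u)$ for $u\ge1$.
\item[(R3)] $S(u)=u^{-a+o(1)}$ as $u\to\infty$. In particular $\EL\Lambda^{a'}<\infty$ for $0<a'<a$.
\item[(R4)] $\int_u^\infty S(t)\,dt/t\sim S(u)/a$ as $u\to\infty$.
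\end{itemize}
Consequently, uniformly on $\Theta_0$ and for fixed $z\ge1$,
\begin{gather}
h_\tau(x)\sim\frac{aD(\tau)}{|x|}\Big(\frac{2\ell}{x^2}\Big)^a\quad(z_0\ell\le x^2\le K\ell),\qquad
\int_{x^2>z\ell}h_\tau\sim\Big(\frac2z\Big)^aD(\tau),\label{h1}\\
h_\tau(x)\gtrsim D(\tau)|x|^{-2a-3}\quad(x^2\ge\ell).\label{h2}
\end{gather}
Also, for $x^2>K\ell$, the choice of $K$ gives
\begin{equation}\label{h3}
e^{-x^2/3}\le q^{\gamma+2}e^{-x^2/12}=o(qw|x|^{-2a-3})=o(qh_{\tau_m}(x)).
\end{equation}

\subsection{Proofs}

\paragraph{Proof of Lemma \ref{kernel}.}
Let $\chi(s)$ be either $1$ or $(s-1)/(s+1)$, and split $\EL[\chi(s)\phi_V(x)]$ at $s=\ell^{-2}$. By (R3), $\PL(s>\ell^{-2})\le q^{a/10-o(1)}$. On $\{s\le\ell^{-2}\}$ we have $V=1+O(\ell^{-2})$. This part is therefore asymptotic to $\chi(0)\phi(x)$ for $x^2\le K\ell$, and is $O(e^{-x^2/3})$ for all $x$. If $x^2<z_0\ell$, then $\phi(x)\gtrsim q^{a/20}$, so the other part is $o(\phi(x))$.

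Now let $x^2\ge z_0\ell$. Put $t=s/x^2$, and let $Q$ be the law of $t$ divided by $S(x^2/\tau^2)$. Then
\[
\frac{|x|\,\EL[\chi(s)\phi_V(x);s>\ell^{-2}]}{S(x^2/\tau^2)}
=\int_{t>(\ell x)^{-2}}\chi(tx^2)\,\phi_{\sigma^2(t+x^{-2})}(1)\,Q(dt).
\]
By (R1), $Q(t,\infty)\to t^{-a}$, and the integrand tends to $\phi_t(1)$ locally uniformly on $(0,\infty)$. By (R2), $Q(t,\infty)\lesssim t^{-a-1}$ for $t\le1$. Three ranges remain to be controlled.
\begin{itemize}
\item The range $t>1/\epsilon$ contributes $O(\sqrt\epsilon)$.
\item For $x^{-2}<t\le\epsilon$, the integrand is at most $\phi_{3t}(1)\lesssim t^{a+2}$ in absolute value. Summing over dyadic intervals gives a contribution $O(\epsilon)$.
\item For $(\ell x)^{-2}<t\le x^{-2}$, the contribution is $O\{(\ell^2x^2)^{a+1}|x|e^{-x^2/6}\}=o(1)$.
\end{itemize}
The integral thus converges, uniformly in $\theta$ and $x$, to $\int_0^\infty\phi_t(1)at^{-a-1}dt=a2^ak_a$. \qed

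\medskip
Put $\tilde g=\phi+h_{\tau_m}$. Lemma \ref{kernel}, (R1), (R2) and \eqref{h3} yield, for $\theta\in\Theta_0$,
\begin{align}
g_\theta&\lesssim(1+y)^{2a+2}\,\tilde g,\label{g1}\\
g_\theta&\asymp\tilde g&&\text{if $y$ stays in a compact subset of $(0,\infty)$},\label{g2}\\
g_\theta(x)&\lesssim(y^a+q)\,\tilde g(x)&&\text{if $y\le1$ and $x^2>K\ell$}.\label{g3}
\end{align}
If $a<a_*$ and $y$ stays in a compact subset of $(0,\infty)$, then $D(\tau)\sim qy^{2a}$. Comparing $\phi$ with $h_\tau$, we get for each fixed $\epsilon>0$, uniformly,
\begin{equation}\label{g4}
g_\theta/\tilde g\sim1\ \text{ on }\{x^2\le(2-\epsilon)\ell\},\qquad
g_\theta/\tilde g\sim y^{2a}\ \text{ on }\{x^2\ge(2+\epsilon)\ell\}.
\end{equation}

\paragraph{Proof of Lemma \ref{sep}.}
(i) Since $\int\cos(ux)\phi_v(x)\,dx=e^{-u^2v/2}$,
\[
\int M_1\,dQ=\int\cos x\,(\phi-\bar g)\,dx,\qquad
\int M_2\,dQ=\int\{\cos(\sqrt2x)-2e^{-1/2}\cos x\}(\bar g-\phi)\,dx.
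\]
The first claim follows from $\int|\bar g-\phi|\le2H(\bar g)$. For any Borel set $A$,
\begin{equation}\label{cell}
H(\bar g)\ge\Big(\int_A\bar g\Big)^{1/2}-\Big(\int_A\phi\Big)^{1/2}.
\end{equation}
Take $A=\{x^2>K\ell\}$. Then $\int_A\phi\le q$, while $\int_Ag_\theta\ge\PL(s>\ell)\Pr(Z^2>2K)\gtrsim D(\tau)$ on $\Theta_0$.

(ii) Choose $u_1<u_2<u_3$ such that the events $\{\Lambda\le u_1\}$ and $\{u_2\le\Lambda\le u_3\}$ have positive probability. Suppose that $|V-1|\le\eta$ at some point of each event, where $\eta$ is below a small constant. Taking the ratio of the two values of $V$ gives $\tau^2(u_2-u_1)/(1+\tau^2u_1)\le4\eta$. Hence $\tau^2\lesssim\eta$, and then $|\sigma^2-1|\lesssim\eta$. It follows that $|V-1|\gtrsim\min\{1,\tau^2+|\sigma^2-1|\}$ throughout one of the two events. As $|e^{-1/2}-e^{-V/2}|\gtrsim\min\{1,|V-1|\}$, the bound on $M_2$ follows. It gives $J\gtrsim\tau^8$ on $\Theta_0$. In Case I we also have $M_1\gtrsim\EL\min\{s,1\}\gtrsim\tau^2$, so that $J\gtrsim\tau^4$. \qed

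\paragraph{Proof of Lemma \ref{approx}.}
Let $y\in I$. In this proof $O_*(\cdot)$ denotes a term which is $O(\cdot)$ in general and $o(\cdot)$ when $a<a_*$.

Put $s_j=\EL\min\{s,1\}^j$. Then $s_j\le\tau^{2a'}\EL\Lambda^{a'}$ whenever $a'<a$ and $a'\le j$. Take $j=a_*/2$, with $a'=j$ if $a>j$ and $a'=3a/4$ otherwise. By \eqref{taum} and (R2),
\begin{equation}\label{mom}
s_{a_*/2}=O_*(\sqrt q),\qquad \PL(s>\tfrac14)\lesssim\ell^{a+1}q.
\end{equation}
In Case I the inclusion in $\Theta_0$ and the prior mass are immediate. In Case II, $M_1$ increases with $\sigma$, and $0\le M_1(\tau,1)\lesssim s_1\le\sqrt{s_2}$. Uniformly for $\sigma^2\in[\frac12,2]$ and $\tau^2\le q^{1/10}$,
\begin{equation}\label{jac}
\partial M_1/\partial\sigma^2=\tfrac12\EL[(1+s)e^{-V/2}]=\tfrac12e^{-\sigma^2/2}+o(1).
\end{equation}
So each $\tau$-section of $B(I,r)$ is an interval of length $\asymp\sqrt q$, on which $|\sigma^2-1|\lesssim\sqrt{s_2}+\sqrt q\lesssim q^{1/4}$. This gives the inclusion and the prior mass.

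Let $\theta\in B(I,r)$ and $\delta=V-1$. Put $\zeta=0$ in Case I and $\zeta=2\sqrt e\,M_1(\theta)$ in Case II. We claim that
\begin{equation}\label{match}
\PL(s>\tfrac14)+\big|\EL[\delta;s\le\tfrac14]-\zeta\big|+\EL[\delta^2;s\le\tfrac14]=O_*(\sqrt q).
\end{equation}
In Case I the last two terms are at most $s_1$. In Case II the last term is $O\{(\sigma^2-1)^2+s_2\}=O(s_2+q)$, and Taylor's formula bounds the middle term by a multiple of the sum of the other two. So \eqref{match} follows from \eqref{mom}.

Write $g_\theta=g_1+g_2$, where $g_1=\EL[\phi_V;s\le\frac14]$. On $\{s\le\frac14\}$ we have $|\delta|\le\frac13$. Expanding the identity $\int\phi_{1+\delta}\phi_{1+\delta'}/\phi=(1-\delta\delta')^{-1/2}$ in powers of $\delta\delta'$, and using \eqref{match}, we obtain
\begin{equation}\label{chi1}
\int\frac{(g_1-\phi_{1+\zeta})^2}\phi=\sum_{j\ge0}\binom{2j}j4^{-j}\big(\EL[\delta^j;s\le\tfrac14]-\zeta^j\big)^2=O_*(q).
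\end{equation}
The same identity gives $\int(\phi_{1+\zeta}-\phi)^2/\phi\le\zeta^2$. For fixed $z\in[1,2)$, \eqref{mom} gives
\begin{equation}\label{chi2}
\int_{x^2\le z\ell}\frac{g_2^2}\phi\lesssim q^{-z/2}\PL(s>\tfrac14)^2=o(q).
\end{equation}

Now put $v_1=g_1/\phi-1$, $v_2=g_2/\phi\ge0$ and $F(v)=2\{(1+v)^{-1/2}-1\}+v$. Since $\int\phi(v_1+v_2)=0$, we have $d(\theta)=\int\phi F(v_1+v_2)$. The function $F$ satisfies $F'\le1$, $F(v)\lesssim v^2$ for $v\ge-\frac12$, and $F(v)\le v$ for $v\ge0$. By Lemma \ref{kernel}, $v_1\ge-\frac12$ for $x^2\le K\ell$. We bound $F=F(v_1+v_2)$ on three ranges.
\begin{itemize}
\item For $x^2\le z\ell$: $F\lesssim v_1^2+v_2^2$.
\item For $z\ell<x^2\le K\ell$: $F\le C_1v_1^2+v_2$, and $\phi v_2\le(1+o(1))h_\tau$.
\item For $x^2>K\ell$: by \eqref{h3}, $g_\theta\ge\phi$ and $g_\theta\sim h_\tau$, so $\phi F\le(1+o(1))h_\tau$.
\end{itemize}
With \eqref{h1}, \eqref{chi1} and \eqref{chi2}, this gives $d(\theta)\le(1+o(1))(2/z)^aD(\tau)+C_1r^2q+O_*(q)$. Finally $D(\tau)=O(q)$, and $D(\tau)\sim qy^{2a}$ if $a<a_*$. Let $z\uparrow2$. \qed

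\paragraph{Proof of Lemma \ref{basic}.}
Let $L_B$ be the average of $\prod_{j\le n:\nu_j=0}(g_\theta/\phi)(X_j)$ over $B$ with respect to $\Pi_0$. The first inequality holds with $Y=L_B/L_{B_0}$. Condition on the labels and the signals, and add the null observations one at a time. Each step multiplies $L_B$ by $\bar g(X_j)/\phi(X_j)$, where $\bar g$ is a mixture over $B$ determined by the earlier observations. As $\int\sqrt{\bar g\phi}=1-H^2(\bar g)/2$, we get
\[
EL_B^{1/2}\le\{1-H^2(B)/2\}^{n_0}.
\]
Jensen's inequality gives $EL_{B_0}^{-1/2}\le\{1+d(B_0)/2\}^{n_0}$. The Cauchy--Schwarz inequality now proves the bound for $\alpha=\frac14$, and Jensen's inequality extends it to smaller $\alpha$.

Averaging over the labels and signals bounds the left side of \eqref{avg} by
\[
\big[(1-p)e^{\alpha d(B_0)-\alpha H^2(B)}+pE_1W^\alpha\big]^n.
\]
Since $H^2\le2$, and $e^{-u}\le1-u/2$ on $[0,1]$, \eqref{avg} follows. \qed

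\paragraph{Proof of Theorem \ref{contr}.}
Take $B_0=B([\frac12,1],1)$. By Lemma \ref{approx} and \eqref{g2}, $d(B_0)=O(q)$ and $g_\theta\asymp\tilde g$ on $B_0$. We repeatedly use $\Pi(B)\le\Pi(B)^\alpha$ and $mq\ge1$.

(i) By Lemma \ref{sep}, $M_2\gtrsim q^{1/5}$ on $B=\Theta_0^c$, so $H^2(B)\gtrsim q^{2/5}$. By \eqref{crude} and \eqref{h2} we may take
\[
W(x)=\frac1{|x|\inf_{B_0}g_\theta(x)}\lesssim q^{-\gamma-1}\big(|x|^{-1}+|x|^{2a+2}\big).
\]
Let $\alpha=1/(4\gamma+4)$. Then $E_0W^\alpha\lesssim q^{-1/4}$. Since $\psi^2\asymp\log(1/p)$, also $pE_1W^\alpha\lesssim q^{-1/4}p\psi^{2a+2}\lesssim q^{1/2}$.

The prior mass of $B$ may be infinite. We therefore condition on $X_1$ and apply Lemma \ref{basic} to $X_2,\dots,X_n$, with the prior $g_\theta(X_1)\Pi_0(d\theta)$; its proof uses nothing about the form of the prior. By \eqref{crude}, the new ratio of prior masses is at most $W(X_1)/\Pi_0(B_0)$. As $\Pi_0(B_0)$ is at least a power of $q$, \eqref{avg} gives $E\Pi(B)\lesssim q^{-C_1}\exp(-cmq^{2/5})$. This proves (i), because $m\ge1/q$.

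(ii) Put $A_R=\Theta_0\cap\{J\le Rq\}$. By Lemma \ref{sep}(ii), \eqref{taum} and (R2), and by \eqref{jac} in Case II,
\begin{equation}\label{AR}
y\lesssim R^{1+1/a}\ \text{ on }A_R,\qquad \frac{\Pi_0(A_R\cap\{y\le t\})}{\Pi_0(B_0)}\lesssim\sqrt R\,t^b\quad(t>0).
\end{equation}
The shell $A_{2R}\setminus A_R$ is covered by its intersections with the four sets
\[
\{D>Rq/3\},\quad\{M_1>\sqrt{Rq/3}\},\quad\{M_1<-\sqrt{Rq/3}\},\quad\{M_2>\sqrt{Rq/3}\}.
\]
For $R$ above a suitable constant, Lemma \ref{sep}(i) shows that each piece $B$ has $H^2(B)\gtrsim Rq$. By \eqref{g1} and \eqref{AR} we may take $W$ constant, of order $R^{(1+1/a)(2a+2)}$. Fix $\alpha$ so small that $W^\alpha\lesssim\sqrt R$. Then \eqref{avg} gives
\[
E\Pi(B)\lesssim R^{C_1}\exp\{-nq(cR-C_1\sqrt R)\}\lesssim e^{-c'R}
\]
for large $R$. Summing over dyadic shells proves (ii), which is trivial for bounded $R$.

(iii) We may assume that $t$ is below a small constant. Put $R=t^{-b}$. By (ii) it suffices to treat $B=A_R\cap\{y\le t\}$, whose prior mass is $O(t^{b/2})\Pi_0(B_0)$. By \eqref{g1} and \eqref{g3} we may take $W=C_1$ on $\{x^2\le K\ell\}$ and $W=C_1t^a$ elsewhere. Let $N'$ be the number of signals among the first $n$ observations with $X_j^2>K\ell$. Lemma \ref{basic} gives
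\[
\Pi(B)^{1/4}\lesssim t^{b/8}\,t^{aN'/4}\,Y',\qquad EY'\le e^{C_2mq},
\]
where $C_2$ is a constant. If $mq\le b\log(1/t)/(16C_2)$, then $E\Pi(B)\lesssim t^{b/16}$.

Otherwise $mq\ge2$, so $p\ge q/2$. Since $\psi^2\gtrsim\ell$, the binomial variable $N'$ has mean at least $cmq$. Chernoff's bound gives $\Pr(N'<cmq/2)\le e^{-cmq/8}\le t^{c'}$. The complementary event contributes at most a multiple of $t^{b/8}(t^{ac/8}e^{C_2})^{mq}$, which is at most $t^{b/8}$ for small $t$. This proves (iii).

By (R2), $D(\tau)\lesssim(1+y)^{2a+2}w$. Together with (ii) and \eqref{AR}, this gives the first part of \eqref{Dbar}. If $t'\le1$ and $\Pi(\Theta_0\cap\{y>t'\})\ge\frac12$, then (R2) gives $\bar D\gtrsim(t')^{2a+2}w$. The second part follows from (i), (iii) and Markov's inequality, with $t'$ a large multiple of $t^{1/(2a+2)}$. \qed

\paragraph{Proof of Theorem \ref{limit}.}
Put $\omega=y^{2a}$ and $G_R=B([1/R,R],R)$. Theorem \ref{contr}, \eqref{AR} and the Cauchy--Schwarz inequality show that
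\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{m\to\infty}E\Big[\Pi(G_R^c)+\frac1q\int_{\Theta_0\setminus G_R}D\,d\Pi\Big]=0.
\end{equation}
Fix $R$. On $G_R$ we have $D(\tau)\sim q\omega$ uniformly. Below, $\epsilon$ is small and fixed, and the constants in $O(\epsilon)$ may depend on $R$ but not on $\epsilon$. We use the fact that the density of $X^2$ at $z$ is at most $1/z$ for any centred normal $X$. By passing to subsequences, it suffices to treat two cases.

\emph{Suppose $mp\to\infty$.} Then $q\sim p$ and $N_m/(mp)\to\beta$ in probability. By \eqref{tight} it is enough to prove that $\Pi(G_R\cap\{|\omega-\beta|>\eta\})\to0$ in probability for each $\eta>0$. Cover this set by finitely many sets
\[
B=G_R\cap\{\omega_1\le\omega\le(1+\epsilon)\omega_1\},\qquad|\omega_1-\beta|\ge\eta/2.
\]
Take $B_0=B(I,\epsilon)$, where $I=\{y:\beta\le\omega\le(1+\epsilon)\beta\}$. The ratio of prior masses is bounded in $m$, and Lemma \ref{approx} gives $d(B_0)\le q\{\beta+O(\epsilon)\}$.

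Apply \eqref{cell} with $A=\{x^2>(2+\epsilon)\ell\}$. Its $\phi$-mass is $o(q)$, so Lemma \ref{kernel} and \eqref{h1} give $H^2(B)\ge q\{\omega_1-O(\epsilon)\}$. By Lemma \ref{basic} and Markov's inequality,
\[
\log Y\le mp\{\beta-\omega_1+O(\epsilon)\}
\]
with probability tending to one.

By \eqref{g2} and \eqref{g4} we may choose $\log W$ to be $O(\epsilon)$ for $x^2\le(2-\epsilon)\ell$, to be $\log(\omega_1/\beta)+O(\epsilon)$ for $x^2\ge(2+\epsilon)\ell$, and to be $O(1)$ in between. Under $P_1$ the last two ranges have probabilities $\beta+O(\epsilon)$ and $O(\epsilon)$. By the law of large numbers, with probability tending to one,
\[
\log\Pi(B)\le-mp\{\omega_1-\beta-\beta\log(\omega_1/\beta)-O(\epsilon)\}.
\]
For small $\epsilon$ the right side tends to $-\infty$, as required.

\emph{Suppose $mp$ has a finite limit.} Put $\xi=mq\omega$, so that $mD(\tau)\sim\xi$ on $G_R$. The number of signals is $O_P(1)$. The probability that one of them has $|X_j^2-2\ell|\le\epsilon\ell$ is $O(\epsilon)$. By \eqref{g4}, uniformly on $G_R$,
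\begin{equation}\label{sig}
\prod_{j\le n:\,\nu_j=1}(g_\theta/\tilde g)(X_j)=\omega^{N_m}(1+o_P(1)).
\end{equation}

For the nulls, take $\zeta,g_1,g_2$ from the proof of Lemma \ref{approx}, and compare the sub-probability densities
\[
f_\theta=g_\theta\one\{x^2\le(2+\epsilon)\ell\},\qquad f_\theta^*=(1-\xi/m)\phi_{1+\zeta}.
\]
By \eqref{h1}, $\int f_\theta=1-\xi/m+O(\epsilon/m)$. Also $\int(\sqrt{f_\theta}-\sqrt{f_\theta^*})^2=O(\epsilon/m)$, as we check on three ranges. Note that $g_\theta\ge g_1\gtrsim\phi$ on the first two.
\begin{itemize}
\item For $x^2\le(2-\epsilon)\ell$, the integrand is $O\{(g_\theta-f_\theta^*)^2/\phi\}$. By \eqref{chi1} and \eqref{chi2} its integral is $o(q)$.
\item For $|x^2-2\ell|\le\epsilon\ell$, it is $O\{(g_1-f^*_\theta)^2/\phi+g_2\}$. By \eqref{chi1}, Lemma \ref{kernel} and \eqref{h1} its integral is $O(\epsilon q)$.
\item For $x^2>(2+\epsilon)\ell$, it equals $f_\theta^*$, whose integral is $o(q)$.
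\end{itemize}
Hence $\int\sqrt{f_\theta f_\theta^*}=1-\xi/m+O(\epsilon/m)$. The squared Hellinger distance between the $n_0$-fold products is
\[
\Big(\int f_\theta\Big)^{n_0}+\Big(\int f_\theta^*\Big)^{n_0}-2\Big(\int\sqrt{f_\theta f_\theta^*}\Big)^{n_0}=O(\epsilon),
\]
so their $L^1$ distance is $O(\sqrt\epsilon)$, uniformly on $G_R$.

Let $\mathcal L(\theta)$ and $\mathcal L^*(\theta)$ be the products of $g_\theta/\phi$ and of $f^*_\theta/\phi$ over the null observations. With probability tending to one, no null has $X_j^2>(2+\epsilon)\ell$. Since $\epsilon$ is arbitrary, Fubini's theorem and Markov's inequality show that the $\Pi_0$-average of $|\mathcal L-\mathcal L^*|$ over $G_R$ is $o_P(1)$. Moreover, uniformly on $G_R$,
\[
\mathcal L^*(\theta)=(1+o_P(1))\,e^{-\xi}\prod_{j\le n:\,\nu_j=0}\frac{\phi_{1+\zeta}}\phi(X_j).
\]
The last product depends on $\theta$ only through $\zeta$. Its logarithm is uniformly $O_P(1)$, because $\zeta=O(m^{-1/2})$.

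In the coordinates $(\xi,\zeta)$ the set $G_R$ is a rectangle; in Case I it is an interval of values of $\xi$. By Assumption \ref{prior} and \eqref{jac}, the prior density on it is proportional to $(1+o(1))\xi^{b/(2a)-1}$. Combine this with \eqref{sig}. Conditionally on $G_R$, the posterior law of $\xi$ is within $o_P(1)$ in total variation of the law with density proportional to
\[
\xi^{N_m+b/(2a)-1}e^{-\xi},\qquad mqR^{-2a}\le\xi\le mqR^{2a}.
\]
Let $R\to\infty$. By \eqref{tight} and the tightness of $N_m$, we get $m\bar D=N_m+b/(2a)+o_P(1)$. \qed

\paragraph{Proof of Theorem \ref{err1}.}
Let $\mathcal E=\{\Pi(\Theta_0^c)\le\exp(-q^{-1/4})\}$. By Theorem \ref{contr}(i), $\Pr(\mathcal E^c)$ is smaller than every power of $q$. Define $\hat T>0$ by
\begin{equation}\label{That}
\phi(\hat T)=a\bar D/\sqrt{2\ell},\qquad\text{so that}\qquad\hat T^2=T_m^2-2\log(\bar D/w)+O(1).
\end{equation}
Since $\bar D\le q^{a/10-o(1)}$, we always have $\hat T^2\ge(2-o(1))z_0\ell$. If $\bar D\ge qw$, then $\hat T^2\le(2\gamma+2+o(1))\ell$.

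By \eqref{crude}, the contribution of $\Theta_0^c$ to $\Delta(x)$ is at most $\exp(-q^{-1/4})/|x|$ on $\mathcal E$. Lemma \ref{kernel} and \eqref{h1} therefore give, uniformly on $\mathcal E$ and for $q^{2K}\le x^2\le K\ell$,
\begin{equation}\label{star}
\frac{\Delta(x)}{\phi(x)}=-1+o(1)+(1+o(1))\Big(\frac{2\ell}{x^2}\Big)^{a+1/2}e^{(x^2-\hat T^2)/2}\,\one\{x^2\ge z_0\ell\}.
\end{equation}
If also $\bar D\ge qw$, then Lemma \ref{kernel}, \eqref{h2} and \eqref{h3} show that $\Delta(x)>0$ for $K\ell<x^2\le1/q$. Hence there is a constant $C_0$ such that, on $\mathcal E$,
\begin{equation}\label{sand}
\begin{aligned}
\Delta(x)<0&\quad\text{if }q^{2K}\le x^2\le\min\{\hat T^2-C_0,K\ell\},\\
\Delta(x)>0&\quad\text{if }\hat T^2+C_0\le x^2\le1/q\text{ and }\bar D\ge qw.
\end{aligned}
\end{equation}

Let $\hat t_1,\hat t_2$ be the error probabilities of the $m$-th test given $X_1,\dots,X_n$. By \eqref{loo}, \eqref{sand} and Mills' ratio,
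\begin{equation}\label{t1}
\hat t_1\lesssim\bar D/\ell+q^{K/2}\quad\text{on }\mathcal E.
\end{equation}
Thus $t_1\lesssim w/\ell$ by \eqref{Dbar}. Conversely, for a small constant $c$ the event $\mathcal E\cap\{\bar D\ge cw\}$ has probability at least $\frac12$. On it, $\hat t_1\ge\Pr(T_m^2+C_1\le Z^2\le1/q)\gtrsim w/\ell$.

Now let $\log(1/p)=O(\ell)$, so that $\psi^2\asymp\ell$. The ranges $x^2<q^{2K}$ and $x^2>1/q$ have $P_1$-probability $o(1/\ell)$. The density of $X^2$ at $z$ is at most $1/z$. So \eqref{That} and \eqref{sand} give
\begin{equation}\label{t2}
|\hat t_2-P_1(X^2\le T_m^2)|\lesssim\frac{1+|\log(\bar D/w)|}\ell\quad\text{on }\mathcal E\cap\{\bar D\ge qw\}.
\end{equation}
By \eqref{Dbar}, the complement of this event has probability $O(q^c)$, and $E[\log^2(\bar D/w);\bar D\ge qw]=O(1)$. Taking expectations completes the proof. \qed

\paragraph{Proof of Theorem \ref{err2}.}
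Here $w=q$. Fix $R$ and work on $\mathcal E\cap\{1/R\le\bar D/q\le R\}$. There $\hat T^2\sim2\ell$, so by \eqref{star} the constant $C_0$ in \eqref{sand} can be taken arbitrarily small. Mills' ratio gives
\[
\hat t_1\sim2\phi(\hat T)/\hat T\sim a\bar D/\ell.
\]
Suppose that $\liminf mp>0$. Then $p\asymp q$, and \eqref{oracle} and \eqref{That} give $\hat T^2-T_{BO}^2=-2\log(am\bar D/U_0)+o(1)$. Under $P_1$, the density of $X^2$ at points $2\ell(1+o(1))$ is asymptotic to $\sqrt C\phi(\sqrt C)/(2\ell)$. Hence
\[
\hat t_2-t_2^{BO}=-\frac{\sqrt C\phi(\sqrt C)}\ell\Big\{\log\frac{am\bar D}{U_0}+o(1)\Big\}.
\]
By \eqref{Dbar}, the event on which we worked has limiting probability arbitrarily close to one for large $R$. By \eqref{Dbar}, \eqref{t1} and \eqref{t2}, the sequence $\ell\hat t_1/q$ is uniformly integrable. So is $\ell(\hat t_2-t_2^{BO})$ when $\liminf mp>0$.

Pass to a subsequence along which $mp$ has a limit in $[0,\infty]$. By Theorem \ref{limit}, $am\bar D=(aN_m+b/2)(1+o_P(1))$. If the limit is finite, $N_m$ and $N$ converge in law to the same Poisson variable. If it is infinite, $N_m/(mp)$ and $N/(mp)$ both tend to $\beta$ in probability. So $am\bar D/(mq)$ and $U/(mq)$ have the same limit law. The Poisson tail bounds and $U\ge b/2$ make $U/(mq)$ and its logarithm uniformly integrable. Taking expectations, and noting that $EU\asymp mq$, proves both assertions. \qed

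\paragraph{Proof of Theorem \ref{main1}.}
We have $\RF/(mp)=(1-p)t_1/p+t_2$. By Theorem \ref{err1}, $t_1/p\asymp w/(p\ell)$. Since $T_m^2\sim2\gamma\ell$, the same theorem gives, whenever $\log(1/p)=O(\ell)$,
\begin{equation}\label{final}
t_2=2\Phi\bigg(\sqrt{\frac{C\gamma\ell}{\log(1/p)}}\bigg)-1+o(1).
\end{equation}
Considering separately $mp\ge1$ and $mp<1$, one sees that $mp\log m\to\infty$ is equivalent to $q=o(p\ell)$, and that it implies $\log(1/p)\sim\ell$. As $w\le q$, part (i) follows from \eqref{final} and \eqref{oracle}.

The conditions in (ii) are sufficient by the same two formulas. Conversely, suppose the rule is ABOS. Then $t_1=O(p)$, so $p\gtrsim w/\ell$ and $\log(1/p)\le(\gamma+o(1))\ell$. By \eqref{final}, $\liminf t_2\ge1-\beta$. Since $\RF/(mp)\to1-\beta$, we must have $t_1=o(p)$ and $t_2\to1-\beta$. These are the two conditions in (ii). If $a<a_*$, then $w=q$ and $\gamma=1$, and they reduce to $mp\log m\to\infty$. \qed

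\paragraph{Proof of Theorem \ref{main2} and Corollary \ref{cor}.}
The statement on false rejections is the first part of Theorem \ref{err2}. By \eqref{oracle} and Mills' ratio, $mt_1^{BO}\sim U_0/\log(1/p)$. We again argue along subsequences. If $\liminf mp>0$, then $\log(1/p)\sim\ell$, and the expansion follows on inserting Theorem \ref{err2} into
\[
\RF-\RO=m(1-p)(t_1-t_1^{BO})+mp(t_2-t_2^{BO}).
\]
If $mp\to0$, the expectation in Theorem \ref{main2} tends to $b/2$. Also $mt_1\sim b/(2\ell)$ and $mt_1^{BO}=o(1/\ell)$. It remains to check that $mp|t_2-t_2^{BO}|=o(1/\ell)$. This is trivial when $mp\le\ell^{-2}$. Otherwise $\log(1/p)\sim\ell$, and Theorem \ref{err1} and \eqref{oracle} give
\[
|t_2-t_2^{BO}|\lesssim\frac{1+|T_m^2-T_{BO}^2|}\ell\lesssim\frac{1+\log\{1/(mp)\}}\ell,
\]
which suffices. This proves the theorem.

If $mp\to\infty$, then $EU/U_0\to\rho$ and $E\log(U/U_0)\to\log\rho$. If $mp\log m$ is bounded, then $mp\to0$ and $\RF-\RO\sim b/(2\log m)$. Dividing by $\RO\sim mp(1-\beta)$ gives the corollary. \qed

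\end{document}
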